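\documentclass[aps,pre,onecolumn,eqsecnum,amsmath,amssymb]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{{\bf x}}
\newcommand{\br}{{\bf r}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bv}{{\bf v}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\begin{document}

\title{Scalar Structure Functions of All Orders in Steady Planar Vortex Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure functions $\cS_p(r)$, $p\ge2$, of a statistically stationary passive scalar in the coherent-vortex model of Khan and Vassilicos. Scalar patches, with their circular means removed, are released at random times with rate $\nu$ in a power-law vortex. In units of the vortex size and turnover time, put $N=\nu Pe^{1/3}$ and $Z=\min(1,rPe^{1/3})$. For large P\'eclet number $Pe$ and small $r$ we prove the two-sided estimate
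\[
\cS_p(r)\asymp (NZ^2)^{p/2}+N Z^{\min(p,\zeta)}+\nu Z^{\min(p,3)},
\]
uniformly in $r$, $\nu$ and $Pe$. Logarithms occur in borderline cases and are also determined. Here $\zeta=8-6D$ if the patch interface passes through the vortex centre, $D$ being the fractal co-dimension of the spiral, and $\zeta=5$ otherwise. The logarithm predicted earlier for $r\gg Pe^{-1/3}$ is thus replaced by a plateau, and the predicted exponent $6(1-D)$ by a bifractal law. We also obtain the exact limits of the spectrum and of all cumulants of the increments in general steady planar flows with sheared closed streamlines, whose vortices need be neither circular nor well separated. For a power-law vortex with an interface through its centre and $D>1/2$, the limiting spectrum passes from $k^0$ to $k^{-(9-6D)}$ and has no $k^{-1}$ range.
\end{abstract}
\maketitle

\section{Introduction}

A scalar $\theta$ with diffusivity $\kappa$ and source $f$, carried by an incompressible flow $\bv$, obeys
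\begin{equation}
\partial_t\theta+\bv\cdot\nabla\theta=\kappa\nabla^2\theta+f .
\label{ad}
\end{equation}
We use the large scale and its turnover time as units, so that $\kappa=Pe^{-1}\le1$. With $\delta_\br\theta(\bx)=\theta(\bx+\br)-\theta(\bx)$ and $\E$ the ensemble average, the structure functions are
\begin{equation}
\cS_p(\br)=\int \E|\delta_\br\theta(\bx)|^p\,d^2\bx .
\end{equation}
Division by the area per vortex turns this integral into a spatial average.

For chaotic flows Batchelor \cite{Bat} predicted a $k^{-1}$ scalar spectrum. Cumulative forms of this law have been proved for stochastically forced fluids \cite{BBPS} and for a deterministic example \cite{LM}. Khan and Vassilicos \cite{KV} argued that steady coherent vortices produce the same spectrum. They took angular velocity $\Omega=\rho^{-s}$ at distance $\rho$ from the centre, with $1\le s<2$ and $D=s/(s+1)$. Assuming a time-averaging rule modelled on that of Lundgren \cite{Lund}, they obtained for every even $p$
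\begin{equation}
\cS_p\sim {\rm const}+\ln(rPe^{1/3})\quad(Pe^{-1/3}\ll r\ll1),\qquad
\cS_p\sim (rPe^{1/3})^{6(1-D)}\quad(Pe^{-1/2}\ll r\ll Pe^{-1/3}).
\label{KV}
\end{equation}

The decay of a single patch in a steady flow is much better understood than the stationary state. Rhines and Young \cite{RY} identified the time scale $Pe^{1/3}$. The spiral, its accelerated dissipation and its concentration histogram were described in \cite{Gil,FV,MV}. Rigorous decay estimates are available for radial flows \cite{CZD}, streamline by streamline for shear flows \cite{GLM,He}, and for classes of non-circular flows \cite{BCM,DJS}. For the forced problem, Bedrossian, Coti Zelati and Glatt-Holtz \cite{BCG} studied the limit of $Pe^{-1/2}\theta$, a normalisation in which the spirals disappear. Stationary spectra or correlations have been calculated for axially stretched vortices \cite{PL} and for linear shear with an added random velocity \cite{Cel,ILV}. We know of no earlier derivation from (\ref{ad}) of the stationary structure functions of all orders in steady vortex flows.

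Our first aim is to give such a derivation for the vortex of \cite{KV}, with no averaging assumption, for all small separations and all injection rates. The result is (\ref{main}), and it contradicts both laws in (\ref{KV}). Our second aim is to remove the restriction to circular, non-interacting vortices. This leads to the exact limits (\ref{limit}) and (\ref{spec}).

Section \ref{s2} describes the evolution of one blob in a steady planar flow. Section \ref{s3} gives estimates for a decaying patch in one singular vortex, valid up to its centre. Section \ref{s4} evaluates lifetime integrals in flows with many vortices, and section \ref{s5} treats the stationary scalar. Section \ref{s6} interprets the results and explains the disagreement with (\ref{KV}). We conclude in section \ref{s7}. A local gradient estimate is proved in the Appendix.

Throughout,
\[
\ep=Pe^{-1/3},\qquad \tau=\ep t,\qquad w=\sqrt{\kappa t}=\ep\sqrt\tau,\qquad \bz=\br/\ep,\qquad z=|\bz|,
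\]
and $\|\cdot\|_p$ is the spatial $L^p$ norm. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $Pe$, $\br$, $t$ and the injection rate, and $X\asymp Y$ if also $Y\lesssim X$. Constants may depend on $p$, the flow and the shape of the blobs.

\section{Passive scalar in a steady planar flow}\label{s2}

The fluid fills the plane or a periodic box. The velocity is steady and divergence free, and lies in $L^q+L^\infty$ for some $q>2$. The solution operator $P_t$ of the unforced equation is then a contraction in every $L^p$, and
\begin{equation}
\|P_tg\|_2^2+2\kappa\int_0^t\|\nabla P_{t'}g\|_2^2\,dt'=\|g\|_2^2 .
\label{energy}
\end{equation}

We assume that, up to a null set, the domain is a countable disjoint union of open cells of two kinds. In a \emph{stagnant} cell $\bv=0$. A \emph{sheared} cell is an annulus with smooth action-angle coordinates $(I,\phi)$ such that
\begin{equation}
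d^2\bx=dI\,d\phi,\qquad \bv\cdot\nabla=\Omega(I)\partial_\phi,\qquad \Omega'(I)\ne0\ \hbox{for almost every }I .
\label{cells}
\end{equation}
A single power-law vortex satisfies these assumptions. So does any periodic array of disjoint truncated power-law vortices in fluid at rest. For a smooth periodic stream function with finitely many critical points, only the last condition in (\ref{cells}) is a restriction. Separatrices are allowed.

In a sheared cell write $g=\sum_n g_n(I)e^{in\phi}$. Let $\Pi g$ equal $g_0(I)$ in sheared cells and $g$ in stagnant cells. Define
\begin{equation}
A(I)=\int_0^{2\pi}|\nabla\Omega|^2\frac{d\phi}{2\pi},\qquad
G(I,\alpha,\tau)=\sum_{n\ne0}g_n(I)\,e^{in\alpha-n^2A\tau^3/3},\qquad
\Theta(\bx,t)=G(I,\phi-\Omega t,\ep t),
\label{G}
\end{equation}
with $G=0$ in stagnant cells. The field $\Theta$ is the shear-diffusion approximation of \cite{RY}. We need to bound its error, including the error in the gradient.

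Call $g$ \emph{simple} if it is a finite sum of terms of two types: smooth functions compactly supported in a stagnant cell, and harmonics $g_n(I)e^{in\phi}$ with $g_n$ smooth and compactly supported where $\Omega\Omega'\neq0$. Every real $g\in L^2$ with $|g|\le1$ is an $L^2$ limit of real simple functions with the same bound. To see this, cut off, mollify, and take Fej\'er means in $\phi$. When $g$ is simple, $O(X)$ will denote a function supported in a fixed compact set and bounded by $CXe^{-\tau}$.

Take a single simple harmonic with $n\ne0$, and let $\cL=\partial_t+\bv\cdot\nabla-\kappa\nabla^2$. Since $\kappa t=\ep^2\tau$,
\[
\cL\Theta=\kappa n^2t^2\left(|\nabla\Omega|^2-A\right)\Theta+O(\ep^2).
\]
The bracket has zero mean in $\phi$, so it equals $\Omega\,\partial_\phi b$ for a smooth function $b(I,\phi)$. Put $\tilde\Theta=(1-\kappa n^2t^2b)\Theta$. Advection of $b$ cancels the first term above. The new terms carry a factor $\kappa t$, a factor $\kappa^2t^4=\ep^2\tau^4$, or a smaller factor. Hence $\cL\tilde\Theta=O(\ep^2)$ and $\int_0^\infty\|\cL\tilde\Theta\|_2\,dt\lesssim\ep$. Moreover $\tilde\Theta=g$ at $t=0$, $\tilde\Theta-\Theta=O(\ep)$ and $\nabla(\tilde\Theta-\Theta)=O(1)$. The energy inequality for $P_tg-\tilde\Theta$ therefore gives, for every simple $g$ with $\Pi g=0$,
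\begin{equation}
\sup_{t\ge0}\|P_tg-\Theta\|_2^2+\kappa\int_0^\infty\|\nabla(P_tg-\Theta)\|_2^2\,dt\lesssim\ep^2 .
\label{fast}
\end{equation}

The streamline mean evolves on the slower time $\sigma=\kappa t$, as in classical averaging \cite{RY,FW}. Let ${\cal H}=\{h\in H^1:\bv\cdot\nabla h=0\}$. Its closure in $L^2$ is the range of $\Pi$. Let $\bar P_\sigma$ be the semigroup on that range generated by the form $\|\nabla h\|_2^2$ on ${\cal H}$.

Suppose $g=\Pi g$. By (\ref{energy}), $P_{\sigma/\kappa}g$ has weak limit points $\bar\theta$ as $\kappa\to0$. The equation forces $\bv\cdot\nabla\bar\theta=0$. Testing it against $h\in{\cal H}$ removes the advection term, so $\bar\theta=\bar P_\sigma g$. Let $g_c$ be the spatial mean of $g$ in a box, and $g_c=0$ in the plane. Then
\[
2\int_0^\infty\|\nabla P_{\sigma/\kappa}g\|_2^2\,d\sigma\le\|g\|_2^2-\|g_c\|_2^2=2\int_0^\infty\|\nabla\bar P_\sigma g\|_2^2\,d\sigma ,
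\]
by conservation of the mean and the spectral theorem. The weak convergence is therefore strong:
\begin{equation}
\nabla P_{\sigma/\kappa}\Pi g\longrightarrow\nabla\bar P_\sigma\Pi g\quad\hbox{in }L^2(d\sigma\,d^2\bx).
\label{slow}
\end{equation}

\section{Structure functions of a decaying scalar in one vortex}\label{s3}

In this section the flow is the vortex $\Omega=\rho^{-s}$ in the plane, with $1\le s<2$. The approximation (\ref{fast}) is not uniform near the centre or near a sharp interface. These regions control the high orders, so we estimate the exact solution.

Let $W_t$ be Brownian motion with generator $\kappa\nabla^2$, and let $R_\alpha$ be rotation by $\alpha$. Then
\begin{equation}
P_tg(\bx)=\E_W\, g\big(R_{-\omega_t}(\bx+W_t)\big),\qquad \omega_t=\int_0^t\Omega(|\bx+W_{t'}|)\,dt' .
\label{FK}
\end{equation}
For smooth $\Omega$ this follows from It\^o's formula. It extends to our $\Omega$ by approximation, because the path avoids the origin. Note that $P_t$ commutes with $\Pi$.

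\subsection{Gradient and lifetime}

Let $|g|\le2$ and $\Pi g=0$, with $g$ supported in the unit disc. Take two points on the circle of radius $\rho$. Couple their Brownian paths by reflection in the line bisecting them, until that line is hit. The two paths always have the same radius, hence the same $\omega_t$. They fail to meet by time $t$ with probability at most $\rho/w$. Since $P_tg$ has zero mean on the circle,
\begin{equation}
|P_tg|\le2\|g\|_\infty\,\rho/w .
\label{centre}
\end{equation}
This bound does not use the support of $g$.

The Appendix shows that any unforced solution satisfies, at radius $\rho$ and time $t$,
\begin{equation}
a|\nabla\theta|+\kappa^{-1}a^3|\Omega'(\rho)|\,|\partial_\phi\theta|\lesssim\sup|\theta|,\qquad 0<a\le\tfrac12\min(\rho,w).
\label{local}
\end{equation}
The supremum is over radii within $a$ of $\rho$ and times in $[t-a^2/\kappa,t]$. Take $a=w/2$ if $\rho\ge w$. If $\rho<w$, take $a=\rho/2$ and use (\ref{centre}). In both cases we obtain
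\begin{equation}
\|\nabla P_tg\|_\infty\lesssim 1/w\qquad\hbox{for all }t>0 .
\label{grad}
\end{equation}

The same two inequalities bound the lifetime. Fix an integer $m$, let $\tau$ be large, and put $\chi=(2-s)/14$. Divide $[0,t]$ into $m$ equal steps. At the end of a step, distinguish three regions.

(i) For $\rho\ge1+w\tau^\chi$, formula (\ref{FK}) bounds the solution by $2\exp(-\tau^{2\chi}/4)$.

(ii) For $\rho\le w\tau^{-\chi}$, inequality (\ref{centre}) bounds it by $2\sqrt m\,\tau^{-\chi}$ times its supremum at the start of the step.

(iii) In between, use (\ref{local}) with $a=w\tau^{-\chi}/2$. The time window fits inside the step when $\tau$ is large. On each circle $|\theta|\le\pi\max|\partial_\phi\theta|$, and $w\le\sqrt\tau$. The solution is therefore bounded by its supremum at the start of the step times
\[
C\kappa\rho^{s+1}a^{-3}\lesssim\tau^{6\chi-(2-s)/2}=\tau^{-\chi}.
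\]

After $m$ steps, $\|P_tg\|_\infty\le C_m\tau^{-m\chi}$. We take $m\chi\ge4$ and interpolate with $\|P_tg\|_1\le2\pi$ to get
\begin{equation}
\|P_tg\|_p\lesssim(1+\tau)^{-2},\qquad p\ge2,
\label{life}
\end{equation}
with a constant independent of $g$.

\subsection{Variance lost by a patch}

Let $B$ be a patch in the unit disc. We assume that it is bounded by a smooth simple closed curve along which $\rho^2$ has finitely many critical points. Let $r_0$ be the distance from this curve to the centre. As in \cite{KV} we remove the axisymmetric harmonic and take
\begin{equation}
g=1_B-\Pi1_B,\quad\hbox{rotated through a uniformly distributed angle.}
\label{patch}
\end{equation}
Then $|g|\le1$ and $g$ has bounded variation. On each circle it has a bounded number of jumps, and it vanishes unless $r_0\le\rho\le1$.

Put $\beta=2/(s+1)=2(1-D)$, and for $0<\lambda\le1$ define
\begin{equation}
U(\lambda)=\begin{cases}\lambda^{\beta},&r_0=0,\ s>1,\\ \lambda\ln(e/\lambda),&r_0=0,\ s=1,\\ \lambda,&r_0>0.\end{cases}
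\end{equation}
In each case $U(\lambda)\asymp\int_{r_0}^1\min(1,\lambda\rho^{-s-1})\rho\,d\rho$. For $\tau\le1$ let
\begin{equation}
M(\tau)=w+U(wt)=\ep\tau^{1/2}+U(\tau^{3/2}).
\label{M}
\end{equation}
This function is increasing, and $M(2\tau)\lesssim M(\tau)$.

We compare $P_tg$ with the non-diffusive spiral $g^t(\rho,\phi)=g(\rho,\phi-\Omega t)$. In (\ref{FK}), express $W$ in the polar frame of $\bx$, so that $\omega_t$ does not depend on $\phi$. First replace $R_{-\omega_t}(\bx+W_t)$ by $R_{-\omega_t}\bx$. After a shift of $\phi$, the $L^1$ error is at most $\E_W\|\delta_{W_t}g\|_1\lesssim w$.

Next replace $\omega_t$ by $\Omega(\rho)t$. By the bound on the number of jumps, the $L^1$ error is at most
\[
C\int_{r_0}^1\E_W\min(1,|\omega_t-\Omega(\rho)t|)\,\rho\,d\rho .
\]
Let $W^*=\max_{t'\le t}|W_{t'}|$, so that $\E_WW^*\lesssim w$. If $W^*\le\rho/2$, then $|\omega_t-\Omega t|\lesssim tW^*\rho^{-s-1}$. The opposite event has probability at most $Cw/\rho$. Hence
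\begin{equation}
\|P_tg-g^t\|_1\lesssim M(\tau),\qquad\tau\le1 .
\label{L1}
\end{equation}
Since $\|g^t\|_2=\|g\|_2$, the dissipated variance satisfies
\begin{equation}
Q(\tau):=\|g\|_2^2-\|P_tg\|_2^2\lesssim M(\tau),\qquad\tau\le1 .
\label{Q}
\end{equation}
For $r_0=0$ and $s>1$, the second term of $M$ is the law $\tau^{3(1-D)}$ of Flohr and Vassilicos \cite{FV}.

\subsection{Lower bound on the increments}

Choose an arc of $\partial B$ of the form $\phi=\phi_1(\rho)$, with $\phi_1'$ and $\phi_1''$ bounded, which on each circle is separated by a fixed angle from the rest of $\partial B$. If $r_0=0$, choose an arc that issues from the centre. At time $t$ the advected arc is a level line of $\psi=\phi-\phi_1(\rho)-\Omega(\rho)t$, and
\[
\gamma(\rho):=|\nabla\psi|\asymp\rho^{-1}+t\rho^{-s-1},\qquad|\nabla\nabla\psi|\lesssim\gamma/\rho .
\]

Let ${\bf l}$ be a separation of length $l$, with $l$ and $lt$ small. Consider a circle that crosses the arc at a distance more than $l$ in radius from its ends. Suppose that $l\gamma\le c$ on this circle, with $c$ a small constant. Taylor's formula gives $l\gamma/2\le|\delta_{\bf l}\psi|\le2l\gamma$ on at least half of the circle.

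The random rotation shifts the level of the arc uniformly. The arc therefore separates $\bx$ from $\bx+{\bf l}$ with probability $|\delta_{\bf l}\psi|/2\pi$. In that event $|\delta_{\bf l}g^t|\ge1/2$, because $\Pi1_B$ is uniformly continuous on $\rho>0$. Integrating over these circles gives
\begin{equation}
\E\|\delta_{\bf l}g^t\|_p^p\gtrsim\int_{l\gamma\le c}(l+lt\rho^{-s})\,d\rho\gtrsim l+U(lt).
\label{inviscid}
\end{equation}
The last step is immediate if $r_0>0$. If $r_0=0$, the integral runs from $\rho_1=C\max\{l,(lt)^{1/(s+1)}\}$ to a fixed radius. It then dominates $l$, $\rho_1^2$ and $lt\int_{\rho_1}^1\rho^{-s}d\rho$, and the last two together dominate $U(lt)$.

Now take $Kw\le l\le2Kw$, where $K\ge1$. For $\tau$ small, depending on $K$, the right side of (\ref{inviscid}) is at least $c'K^{1/2}M(\tau)$, with $c'$ independent of $K$. By (\ref{L1}), $\|\delta_{\bf l}(P_tg-g^t)\|_p^p\le CM(\tau)$, with $C$ independent of $K$. Fix $K$ large and then $\tau_0$ small. The triangle inequality gives $\E\|\delta_{\bf l}P_tg\|_p^p\gtrsim M(\tau)$ for $\tau\le\tau_0$.

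If $r\le w$, some integer multiple ${\bf l}=j\br$ lies in this range, and $\|\delta_{j\br}\theta\|_p\le j\|\delta_\br\theta\|_p$. Since $r/w=z/\sqrt\tau$, we conclude that
\begin{equation}
\E\|\delta_\br P_tg\|_p^p\gtrsim(z^2/\tau)^{p/2}M(\tau),\qquad z^2\le\tau\le\tau_0 .
\label{lower}
\end{equation}

\section{Lifetime integrals in a flow with many vortices}\label{s4}

We return to the general flows of section \ref{s2}. The blob $g$ is now any real random field with $|g|\le1$ and $\E\|g\|_2^2<\infty$, whose law does not depend on $Pe$. For $p\ge2$ define
\begin{equation}
c_p(\bx,\br)=\E\int_0^\infty|\delta_\br P_tg(\bx)|^p\,dt,\qquad C_p(\br)=\int c_p\,d^2\bx .
\end{equation}
Thus $C_p$ is the structure function of one blob integrated over its whole life. We shall compare $\ep c_p$ with the following function, which does not involve $Pe$:
\begin{equation}
\Lambda_p(\bx,\bz)=\E\int_0^\infty\!\!\int_0^{2\pi}|J|^p\,\frac{d\alpha}{2\pi}\,d\tau
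+1_{\{p=2\}}\,\E\int_0^\infty|\bz\cdot\nabla\bar P_\sigma\Pi g|^2\,d\sigma ,
\label{Lambda}
\end{equation}
where
\[
J(\bx,\alpha,\tau)=G(I,\alpha-\tau\,\bz\cdot\nabla\Omega,\tau)-G(I,\alpha,\tau).
\]
We have $|J|\le2$, since $G+g_0$ is obtained from $g$ by heat flow on the circle.

The first step reduces the comparison to simple blobs. Introduce the norm $\|h\|_*^2=\kappa r^{-2}\int_0^\infty\|h\|_2^2\,dt$, and note that $\kappa/r^2=\ep/z^2$. From (\ref{energy}) and $\|\delta_\br\theta\|_2\le r\|\nabla\theta\|_2$,
\begin{equation}
\|\delta_\br P_tg\|_*^2\le\tfrac12\|g\|_2^2
\label{apriori}
\end{equation}
for every $Pe$ and $\br$. The proposed limit obeys the same bound. Indeed, Parseval's identity in $\alpha$ and $\int_0^\infty n^2\tau^2e^{-2n^2A\tau^3/3}d\tau=1/(2A)$ give
\[
\int\!\!\int\!\!\int|J|^2\frac{d\alpha}{2\pi}\,d\tau\,d^2\bx\le z^2\int\sum_{n\neq0}|g_n|^2\frac{|\nabla\Omega|^2}{2A}\,dI\,d\phi=\frac{z^2}2\|g-\Pi g\|_2^2 ,
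\]
and the last term of (\ref{Lambda}) contributes at most $z^2\|\Pi g\|_2^2/2$.

For bounded $y,y'$ we have $\big||y|^p-|y'|^p\big|\lesssim|y-y'|(|y|+|y'|)$. Replacing a deterministic blob $g$ by another one $\tilde g$ therefore changes both $\ep c_p/z^2$ and $\Lambda_p/z^2$ in $L^1$ by at most
\[
C\|g-\tilde g\|_2\,(\|g\|_2+\|\tilde g\|_2).
\]
By density, and by dominated convergence over the law of $g$, it suffices to treat one simple deterministic $g$. This is why no separate analysis of separatrices or singular cores is needed.

Let $Pe\to\infty$ and $r\to0$ in any manner. Consider first the part $g-\Pi g$, and put $J^*(\bx,t)=J(\bx,\phi-\Omega t,\ep t)$. By (\ref{fast}), $\|\delta_\br P_t(g-\Pi g)-\delta_\br\Theta\|_*\lesssim\ep$. If $z\le\ep^{-1/2}$, Taylor's formula gives $\delta_\br\Theta-J^*=O(r(1+z))$, so
\[
\|\delta_\br\Theta-J^*\|_*^2\lesssim\ep^2(1+z)^2\lesssim\ep .
\]
If $z>\ep^{-1/2}$, then $\|\delta_\br\Theta\|_*^2$ and $\|J^*\|_*^2$ are each at most $C/z^2\le C\ep$. In both cases the increment of this part may be replaced by $J^*$.

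Consider next $Y=\delta_\br P_t\Pi g$. By (\ref{slow}) and the continuity of translations in $L^2$,
\[
Y/r-(\br/r)\cdot\nabla\bar P_\sigma\Pi g\longrightarrow0\quad\hbox{in }L^2(d\sigma\,d^2\bx).
\]
For $p=2$ this produces the last term of (\ref{Lambda}). For $p>2$ it produces nothing, because $|Y|^p/r^2\le(Y/r)^2\min(2,r|Y/r|)^{p-2}$ and the functions $(Y/r)^2$ are uniformly integrable. The part of $\|Y\|_*$ coming from $t\le\ep^{-2}$ tends to zero. So does the part of $\|J^*\|_*$ coming from $t\ge\ep^{-2}$, since $J^*=O(z)$. The contributions of $J^*$ and $Y$ therefore add.

It remains to average over the fast phase. We have $J=O(\min(1,z))$ and $\partial_\tau J=O(z)$. Hence $\Xi=|J|^p/z^2$ and $\partial_\tau\Xi$ are $O(1)$, uniformly in $\bz$. Write $\Xi$ minus its mean in $\alpha$ as $\partial_\alpha\Xi_1$, with $\Xi_1$ of zero mean. Along the line $\alpha=\phi-\Omega\tau/\ep$,
\[
\int_0^\infty\partial_\alpha\Xi_1\,d\tau=\frac{\ep}{\Omega}\left[\Xi_1|_{\tau=0}+\int_0^\infty\partial_\tau\Xi_1\,d\tau\right],
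\]
which is bounded by $C\ep$.

We have proved that, \emph{for every flow of section \ref{s2} and every $p\ge2$,}
\begin{equation}
\frac1{z^2}\int\big|\ep c_p(\bx,\br)-\Lambda_p(\bx,\bz)\big|\,d^2\bx\longrightarrow0\qquad\hbox{as }Pe\to\infty,\ r\to0 .
\label{limit}
\end{equation}
No relation between $r$ and $Pe$ is required. For integer $p$ the proof applies unchanged to signed powers in place of absolute powers.

\section{Structure functions of the statistically stationary scalar}\label{s5}

We now take $f=\sum_j\delta(t-t_j)g^{(j)}(\bx)$. The $t_j$ are Poisson times of rate $\nu$, and the $g^{(j)}$ are independent copies of $g$. The rate may depend on $Pe$. The number of blobs released during the life of one spiral is of order $N=\nu/\ep$. From here on $\theta$ denotes the fluctuation about the ensemble mean.

By (\ref{apriori}), $c_2$ is finite almost everywhere. As the start of the injection recedes into the past, $\delta_\br\theta(\bx)$ therefore converges in mean square to a stationary compensated Poisson integral. We use two standard facts about such integrals. By Campbell's theorem \cite{King}, the cumulant of order $m\ge2$ is $\nu\,\E\int_0^\infty(\delta_\br P_tg)^m dt$. By the Poisson form of Rosenthal's inequality \cite{Ros,Dirk}, for real $p\ge2$,
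\begin{equation}
\E|\delta_\br\theta(\bx)|^p\asymp(\nu c_2)^{p/2}+\nu c_p ,
\label{Ros}
\end{equation}
with constants depending only on $p$.

\subsection{General flows}

At fixed $N$ and $\bz$, (\ref{limit}) shows that the cumulant of order $m$ converges in $L^1(d^2\bx)$ to $N\Lambda_m$, with $J^m$ in place of $|J|^m$. For any $N$,
\begin{equation}
\cS_2(\br)=N\left[\int\Lambda_2(\bx,\bz)\,d^2\bx+o(z^2)\right].
\label{S2}
\end{equation}
The cumulant of order $m$ is at most $2^{m-2}\nu c_2$ in modulus. If $Nz^2\to\infty$, all cumulants of $\delta_\br\theta/(z\sqrt N)$ beyond the second thus tend to zero in $L^1(d^2\bx)$. In this sense the increments are locally Gaussian. For $\nu=1$ the condition is $r\gg Pe^{-1/2}$.

To find the spectrum, let $N\mu_\ep$ be the spectral measure of $\theta$ in the variable ${\bf K}=\ep{\bf k}\neq0$. Then
\[
\cS_2/N=2\int(1-\cos{\bf K}\cdot\bz)\,\mu_\ep(d{\bf K}).
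\]
By Parseval's identity, $\int\Lambda_2\,d^2\bx$ is a quadratic form in $\bz$ plus an integral of the same type. Its measure $\mu$ is the image of $\sum_{n\ne0}\E|g_n|^2e^{-2n^2A\tau^3/3}d\tau\,d^2\bx$ under ${\bf K}=n\tau\nabla\Omega$.

Both expressions are L\'evy--Khintchine exponents. Pointwise convergence of such exponents implies convergence of the L\'evy measures against bounded continuous functions that vanish near the origin (\cite{Sato}, Theorem 8.7). The measure $\mu$ gives no mass to circles. Changing variable from $\tau$ to $K=|n|\tau|\nabla\Omega|$, we find that the variance in the shell $K_1<\ep k<K_2$ equals $N[\int_{K_1}^{K_2}{\cal F}\,dK+o(1)]$ for all $0<K_1<K_2$, where
\begin{equation}
{\cal F}(K)=\int\sum_{n\ne0}\frac{\E|g_n|^2}{|n||\nabla\Omega|}\exp\left(-\frac{2AK^3}{3|n||\nabla\Omega|^3}\right)d^2\bx .
\label{spec}
\end{equation}
The integral is over the sheared cells. In this sense the power spectrum is $\nu{\cal F}(kPe^{-1/3})$.

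\subsection{Spectrum and plateau in the power-law vortex}

For the rest of this section the flow is $\Omega=\rho^{-s}$ and the blobs are the patches (\ref{patch}). The statistics are isotropic, so we may fix the direction of $\br$.

Here $|\nabla\Omega|=\sqrt A=s\rho^{-s-1}\ge1$ on the support of $g$. Hence ${\cal F}(0)$ is finite and positive. If $r_0=0$, the patch approaches a half-plane near the centre. As $\rho\to0$, $|g_n|$ then tends to $1/(\pi|n|)$ for odd $n$ and to zero for even $n$. Also $|g_n|\lesssim1/|n|$ for all $\rho$. In (\ref{spec}) substitute $y=2K^3\rho^{s+1}/(3|n|s)$. For $r_0=0$ and $s>1$, dominated convergence gives
\begin{equation}
\lim_{K\to\infty}K^{9-6D}{\cal F}(K)=\frac\beta\pi\,\Gamma(1+\beta)\left(\frac32\right)^{1+\beta}s^\beta\sum_{n\in\mathbb Z,\ n\ {\rm odd}}|n|^{\beta-2}.
\label{tail}
\end{equation}

The error in (\ref{limit}) is too large to be useful when $z\to\infty$, but (\ref{life}) allows us to improve it. Suppose that $g$ and $\tilde g$ are bounded by one, are supported in the unit disc and have zero circular means. Then
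\[
\ep\int_0^\infty\|P_t(g-\tilde g)\|_2^2\,dt\lesssim\int_0^\infty\min(\|g-\tilde g\|_2^2,\tau^{-2})\,d\tau\lesssim\|g-\tilde g\|_2 .
\]
The corresponding bound for $G$ holds because $A\ge1$. The reduction to simple $g$ is thus uniform in $z$. For simple $g$, (\ref{fast}) and (\ref{life}) allow us to replace $P_tg$ by $\Theta$.

Up to $O(r)$, the values $\Theta(\bx,t)$ and $\Theta(\bx+\br,t)$ are those of the same function $G(I,\cdot,\tau)$ at two phases. These phases rotate in $\tau$ with frequencies $\Omega(|\bx|)/\ep$ and $\Omega(|\bx+\br|)/\ep$. Let $r\to0$ and $z\to\infty$. For $\bx\cdot\br\ne0$ and integers $(m,n)\ne(0,0)$,
\[
|m\Omega(|\bx|)+n\Omega(|\bx+\br|)|/\ep\longrightarrow\infty .
\]
Indeed, this quantity is of order $1/\ep$ if $m+n\ne0$, and of order $z$ otherwise. By trigonometric approximation and the Riemann--Lebesgue lemma, the two phases may be averaged independently. \emph{Throughout the range $Pe^{-1/3}\ll r\ll1$} we therefore have, in $L^1(d^2\bx)$,
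\begin{equation}
\ep c_p\longrightarrow\Lambda_p(\bx,\infty):=\int_0^\infty\!\!\int_0^{2\pi}\!\!\int_0^{2\pi}|G(I,\alpha,\tau)-G(I,\alpha',\tau)|^p\,\frac{d\alpha\,d\alpha'}{4\pi^2}\,d\tau ,
\label{plateau}
\end{equation}
and likewise for signed integer powers. In particular,
\begin{equation}
\frac{\cS_2(r)}{\nu Pe^{1/3}}\longrightarrow4\pi\,\Gamma(4/3)\left(\frac{3}{2s^2}\right)^{1/3}\sum_{n\ne0}|n|^{-2/3}\int_0^1|g_n|^2\rho^{(2s+5)/3}\,d\rho .
\label{plateau2}
\end{equation}

\subsection{All orders and all small separations}

Put $Z=\min(1,z)$ and
\begin{equation}
\Psi_p(Z)=\int_0^1\min(1,Z^2/\tau)^{p/2}M(\tau)\,d\tau .
\label{Psi}
\end{equation}
In view of (\ref{Ros}), we need the orders of magnitude of two quantities. We shall show that, for $Pe^{-1}$ and $r$ below a fixed constant,
\begin{equation}
\|\ep c_2\|_{p/2}\asymp Z^2,\qquad \ep C_p\asymp\Psi_p(Z).
\label{two}
\end{equation}

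We begin with the upper bounds. For $z\ge1$ both follow from (\ref{life}) and Minkowski's inequality. Let $z\le1$. Minkowski's inequality gives
\[
\|\ep c_2\|_{p/2}\le z^2\kappa\int_0^\infty\|\nabla P_tg\|_p^2\,dt .
\]
Let $Q_j=Q(2^{j+1})-Q(2^j)$ be the variance lost while $2^j\le\tau\le2^{j+1}$, and let $T=2^j/\ep$. Interpolating between (\ref{grad}) and (\ref{energy}), and using H\"older's inequality in time,
\[
\kappa\int_T^{2T}\|\nabla P_tg\|_p^2\,dt\lesssim\kappa\,(\kappa T)^{-(1-2/p)}\,T^{1-2/p}\,(Q_j/\kappa)^{2/p}=Q_j^{2/p}.
\]
By (\ref{Q}) and (\ref{life}), $Q_j\lesssim2^{-|j|/2}$. Summation over $j\in\mathbb Z$ proves the first upper bound.

For the second, (\ref{grad}) gives
\[
\|\delta_\br P_tg\|_p^p\lesssim\min(1,r/w)^{p-2}\,r^2\|\nabla P_tg\|_2^2 .
\]
Therefore
\begin{equation}
\ep C_p\lesssim z^2\int_0^\infty\min(1,z^2/\tau)^{p/2-1}\,dQ(\tau)
\lesssim z^2M(z^2)+\int_{z^2}^1(z^2/\tau)^{p/2}M\,d\tau+z^p\lesssim\Psi_p(z).
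\end{equation}
Here we split the integral at $z^2$ and at $1$, and applied (\ref{Q}) on dyadic intervals in between.

We turn to the lower bounds. For $\bz\neq0$ the integral $\int\Lambda_p\,d^2\bx$ is positive, and by Fatou's lemma it is lower semicontinuous in $\bz$. The same lemma gives $\liminf_{z\to0}z^{-2}\int\Lambda_2\,d^2\bx>0$. The plateau (\ref{plateau}) also has positive integral. All these functions vanish outside the unit disc.

Any sequence with $Pe\to\infty$ and $r\to0$ has a subsequence on which $z$ converges in $[0,\infty]$. Apply (\ref{limit}) or (\ref{plateau}) along it. It follows by contradiction that, for $Pe^{-1}$ and $r$ small enough,
\[
\int_{\rho<1}\ep c_2\,d^2\bx\gtrsim Z^2,\qquad\hbox{and}\qquad \ep C_p\gtrsim1\ \hbox{ if }z^2\ge\tau_0/2 .
\]
H\"older's inequality on the disc now gives the first lower bound in (\ref{two}). The second is proved for $z^2\ge\tau_0/2$. For $z^2<\tau_0/2$, integrate (\ref{lower}) over $z^2\le\tau\le\tau_0$. Since $M$ is increasing and $M(2\tau)\lesssim M(\tau)$, the omitted parts of (\ref{Psi}) are bounded by a constant times this integral. This completes the proof of (\ref{two}).

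Integrating (\ref{Ros}) over $\bx$ gives our main result. \emph{For $1\le s<2$, every patch (\ref{patch}) and every real $p\ge2$, there is $c>0$ such that}
\begin{equation}
\cS_p(r)\asymp(NZ^2)^{p/2}+N\,\Psi_p(Z)\qquad\hbox{for all }\nu>0,\quad Pe\ge1/c,\quad0<r\le c .
\label{main}
\end{equation}

The integral (\ref{Psi}) is elementary. A term $\tau^a$ in $M$ contributes $Z^{\min(p,2+2a)}$, multiplied by $\ln(e/Z)$ when $p=2+2a$. Thus
\begin{equation}
\Psi_p(Z)\asymp Z^{\min(p,\zeta)}+\ep Z^{\min(p,3)},\qquad
\zeta=\begin{cases}8-6D,&r_0=0,\\5,&r_0>0,\end{cases}
\label{exponents}
\end{equation}
with the following borderline corrections. The first term acquires a factor $\ln(e/Z)$ at $p=\zeta$, and the second at $p=3$. If $s=1$ and $r_0=0$, the first term acquires one further such factor for $p\ge5$. The second term is dominated by the first whenever $r\ge Pe^{-1/2}$.

Exact constants follow as well. By (\ref{two}), the cumulants divided by $N$ are bounded in every $L^q$ with $1\le q<\infty$. Their convergence in $L^1$ therefore holds in all these spaces. Moments are polynomials in cumulants. Let $p$ be even, $Pe\to\infty$ and $r\to0$, with $z$ either fixed or tending to infinity. At fixed $N$, $\cS_p$ converges to the spatial integral of the $p$th moment built from the signed cumulants $N\Lambda_m$. If instead $N\to\infty$, then
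\begin{equation}
N^{-p/2}\cS_p\longrightarrow(p-1)!!\int\Lambda_2^{p/2}\,d^2\bx .
\end{equation}

\section{Phenomenology}\label{s6}

This section interprets the results and plays no part in the proofs.

A spiral of age $\tau<1$ has fronts of thickness $w$. These occupy an area $M(\tau)$, counting the core in which they have merged. Across a distance $r$ the scalar changes by about $\min(1,r/w)$ on this area, and by little elsewhere. Summing over ages gives $N\Psi_p$. For $p<\zeta$ the sum is dominated by the oldest spirals, which are smooth on the scale $r$. For $p>\zeta$ it is dominated by the young spirals with $w\approx r$. They represent a fraction $z^2$ of all ages, and for $r_0=0$ their cores have area $z^{6(1-D)}$. The product is $z^{8-6D}$. The term $\nu Z^3$ comes from fronts that have not yet been wound up. The Gaussian term $(NZ^2)^{p/2}$ comes from the overlap of independent spirals.

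The disagreement with (\ref{KV}) has a single source. In \cite{KV} the spectrum $k^{-(3-2D)}t^{2(1-D)}$ of one spiral is integrated over the time during which $k$ lies in the spiral range. The result is then divided by the length of that time interval. This length is of order $k$ for $k\ll Pe^{1/3}$, and of order $Pe/k^2$ for $k\gg Pe^{1/3}$. In a stationary state, however, every age has the same weight $\nu\,dt$, whatever the wavenumber. Undoing the division turns $k^{-1}$ into $k^0$ and $k^{-(7-6D)}$ into $k^{-(9-6D)}$, in agreement with (\ref{spec}) and (\ref{tail}).

The flat spectrum expresses a constant flux of variance. Steady shear moves each harmonic through wavenumber space at the constant speed $|n||\nabla\Omega|$, which is the denominator in (\ref{spec}). Chaotic stretching moves it at a speed proportional to $k$, which gives Batchelor's law.

\section{Conclusions and discussion}\label{s7}

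For patches released at random in a power-law vortex, (\ref{main}) gives the order of magnitude of every structure function with $p\ge2$, at all small separations and all injection rates. The picture of non-overlapping spirals used in \cite{KV} corresponds to $N\lesssim1$. In that regime, for $r_0=0$, $1/2<D<2/3$ and $p\ne8-6D$, the laws (\ref{KV}) must be replaced by
\begin{equation}
\cS_p\asymp N\quad(Pe^{-1/3}\le r\ll1),\qquad
\cS_p\asymp N\,(rPe^{1/3})^{\min(p,\,8-6D)}\quad(Pe^{-1/2}\le r\le Pe^{-1/3}).
\end{equation}
The geometry of the spiral enters the exponents only at orders above $8-6D$, which lies between four and five. If the interface misses the centre by a fixed distance, the exponents in this range are $\min(p,5)$ for every $s$. When $NZ^2\ge1$, overlap restores the normal scaling $\cS_p\asymp\cS_2^{p/2}$.

For general steady flows, (\ref{limit}) and (\ref{spec}) give the exact limits of all increment cumulants and of the spectrum at the scale $Pe^{-1/3}$. They allow non-circular streamlines, separatrices, singular cores and diffusion between vortices. They also retain the streamline mean, which adds a term quadratic in $\bz$ to the second cumulant and nothing to the higher ones.

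Two limitations remain. The two-sided law (\ref{main}) is proved for an isolated vortex with the circular mean removed, which is the building block of the model in \cite{KV}. For general flows we control the cumulants in $L^1$ but not the spatial integrals of their products, and assumption (\ref{cells}) excludes regions of solid-body rotation.

\appendix
\section{The local gradient estimate}

We prove (\ref{local}) by Bernstein's maximum principle method. The auxiliary function contains a mixed term of the kind used in hypocoercivity \cite{Her,Vil}; for pointwise arguments of this type see \cite{Bau}.

Rescale time so that $\kappa=1$. Then $\Omega=\mu\rho^{-s}$ with $\mu=Pe$, and no constant below depends on $\mu$. Let $\cL=\partial_t+\Omega\partial_\phi-\nabla^2$, so that
\[
\cL(hh')=h\cL h'+h'\cL h-2\nabla h\cdot\nabla h' .
\]
A solution of $\cL\theta=0$ is smooth for $\rho>0$ and $t>0$. Put $X=\partial_\rho\theta$, $Y=\Omega'(\rho)\partial_\phi\theta$ and $u=|\nabla\theta|$. Let $H$ be the Euclidean norm of the Hessian of $\theta$. Differentiating the equation gives
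\[
\cL u^2=-2H^2-2XY,\qquad
\cL X=-Y-\frac X{\rho^2}-\frac{2\partial_\phi^2\theta}{\rho^3},\qquad
\cL Y=-(\nabla^2\Omega')\partial_\phi\theta-2\Omega''\partial_\rho\partial_\phi\theta .
\]
Both $|\nabla X|$ and $|\partial_\phi^2\theta|/\rho^2$ are at most $H+u/\rho$. Since $\Omega$ is a power of $\rho$,
\[
|\cL X+Y|\lesssim H/\rho+u/\rho^2,\qquad|\cL Y|\lesssim|\nabla Y|/\rho+|Y|/\rho^2 .
\]

Consider the cylinder $|\rho-\rho_*|\le a$, $t_*-a^2\le t\le t_*$, where $a\le\rho_*/2$. On it define
\[
\eta=a^{-3}(t-t_*+a^2)\left(a^2-(\rho-\rho_*)^2\right).
\]
Then $0\le\eta\le a\le\rho$. For $m=2,4,6$ we have $|\nabla\eta^m|\lesssim\eta^{m-1}$ and $|\cL\eta^m|\lesssim\eta^{m-2}$, because $\eta$ does not depend on $\phi$. Write $u_1=\eta H$, $y=\eta^2|Y|$ and $y_1=\eta^3|\nabla Y|$. The product rule and Young's inequality give
\begin{align*}
\cL\theta^2&=-2u^2,\\
\cL(\eta^2u^2)&\le-u_1^2+C(u^2+uy),\\
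\cL(\eta^4XY)&\le-y^2+C(u+u_1)(y+y_1),\\
\cL(\eta^6Y^2)&\le-y_1^2+Cy^2 .
\end{align*}

Set
\[
V=b_1\theta^2+b_2\eta^2u^2+\eta^4XY+b_3\eta^6Y^2 .
\]
With $b_3=1/(2C)$, the last two terms contribute at most $-y^2/4+C'(u^2+u_1^2)$ to $\cL V$. Next choose $b_2\ge\max(C',1/b_3)$. The last three terms then contribute at most $C''u^2$. Finally take $b_1=C''/2$, so that $\cL V\le0$. Because $b_2b_3\ge1$, we also have $V\ge\frac12(b_2\eta^2u^2+b_3\eta^6Y^2)$.

On the parabolic boundary of the cylinder $\eta=0$. The maximum principle therefore gives $V\le b_1\sup\theta^2$. At $(\rho_*,t_*)$ we have $\eta=a$, so $au+a^3|Y|\lesssim\sup|\theta|$. In the original time variable this is (\ref{local}).

\end{document}
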